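# Lifetime of edge-mode entanglement in monitored Su-Schrieffer-Heeger chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long the disconnected entanglement entropy (DEE) of a monitored Su-Schrieffer-Heeger chain keeps its topological value when dissipation spares the edges. Simulations have indicated a lifetime linear in the length $L$. We prove a linear light cone for single quantum trajectories. It implies an at least linear lifetime for a broad class of loss and gain processes, at any rate and with or without a quench. For two-site losses without a quench we obtain the limiting law of the lifetime, which is exponentially long in $L$ and exponentially distributed. We also exhibit one Lindblad equation with two unravelings whose lifetimes are at least linear and at most logarithmic in $L$.

## I. Introduction

The edge modes of a one-dimensional topological insulator can share entanglement across the whole sample. The disconnected entanglement entropy (DEE) isolates this contribution [1,2]. In the Su-Schrieffer-Heeger (SSH) chain it equals 2 in the topological phase, and under local unitary evolution it keeps that value for a time proportional to the length [3].

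Salatino *et al.* [4] asked what remains of this stability along quantum-jump trajectories. They simulated a symmetry-preserving and a symmetry-breaking dissipator (SPD and SBD), in the classification of Ref. [5]. With the edges shielded they found a lifetime linear in $L$, except for SBD without a quench, where no decay was seen in the simulated window. A later study reported linear lifetimes in a monitored Rashba wire [6]. This evidence is numerical, supported by dimerized toy models.

The unitary argument does not carry over, because measurements can spread entanglement faster than any Lieb-Robinson velocity [7,8]. There are indications that charge symmetry limits this effect. Field theories of monitored fermions predict an area law [9,10]. For fidelity correlators in charge-conserving open chains, a length growing linearly in time was found numerically and by field theory [11], and exponential decay under local decoherence was derived in Ref. [12]. Exponentially long edge-mode lifetimes are known for one-particle and averaged quantities [13,14]. None of these results controls the first time at which the DEE of a trajectory leaves its plateau.

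Here we control that time rigorously. We first prove a light cone on individual trajectories. It turns the linear lifetime of Ref. [4] into a lower bound with exponential tails, valid well beyond the two simulated dissipators. We then go past the linear scale. Without a quench, the DEE cannot fall below 2 before an exponentially long time, and for SBD we determine the full limiting distribution of the lifetime. Finally, we show that shielding the edges is not sufficient in general.

Our light-cone proof adapts the complex rotation of McBryan and Spencer [15,16], and treats currents as in Davies' heat-kernel method [17]. The additional ingredient is a supermartingale, built from a matrix Riccati equation, that controls a trajectory at all times simultaneously.

Section II defines the dynamics and Sec. III relates the DEE to distant correlations. Section IV presents the results and Sec. V discusses their scope. The appendices contain the proofs.

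## II. The model and its monitored dynamics

### A. Stochastic dynamics and quantum jumps

The chain has $L=2N$ sites, with $L$ a multiple of 8. For $u\in\mathbb C^L$ write $\hat c^\dagger(u)=\sum_xu_x\hat c_x^\dagger$, with adjoint $\hat c(u)$. The Hamiltonian is $\hat H=\sum h_{xy}\hat c_x^\dagger\hat c_y$, where $h$ may depend piecewise continuously on time. The jump $\hat L_a$ occurs at rate $\langle\hat L_a^\dagger\hat L_a\rangle$. Between jumps the state evolves with $\hat H-\frac i2\sum_a\hat L_a^\dagger\hat L_a$ and is kept normalized.

We call the monitoring *charge-resolving* if each $\hat L_a$ is either a loss $\hat c(u_a)$ or a gain $\hat c^\dagger(u_a)$. A Slater determinant then remains one, and $G_{xy}=\langle\hat c_y^\dagger\hat c_x\rangle$ is an orthogonal projector on every trajectory. Let $\Gamma=\sum_a|u_a\rangle\langle u_a|$, and let $\Gamma_+$ be the same sum over gains only. Then

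$$dG=\left(-i[h,G]-\tfrac12\{\Gamma,G\}+\Gamma_+\right)dt+\text{martingale increment}.\tag{1}$$

We assume that $h$ has bounded entries and range. The $u_a$ have bounded norm and range, with boundedly many meeting each site.

The current through the link $(x,x+1)$ is $j_x=i[h,1_{>x}]$. We call it *damped* if, at all times,

$$j_x=\sum_a\big(|b_{x,a}\rangle\langle u_a|+\text{h.c.}\big),\tag{2}$$

where the $b_{x,a}$ are bounded and all vectors in the sum are supported within a bounded distance of $x$.

Constants $c,C>0$ depend on these bounds and on the fixed parameters below, but never on $L$ or time. We take $L$ large throughout. The singular values of a matrix are $\sigma_1\ge\sigma_2\ge\dots$, and $\|\cdot\|_1,\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms.

### B. The model

The SSH matrix $h_0$ has hopping $-J_x$ on the link $(x,x+1)$, with $J_x=J_o$ for odd $x$ and $J_x=J_e$ for even $x$. Cell $j$ consists of $(j,A)=2j-1$ and $(j,B)=2j$. Let $r=J_o/J_e\in[0,1)$ and $\xi=1/\ln(1/r)$.

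By Weyl's inequality, all but two eigenvalues of $h_0$ have modulus in $[J_e-J_o,J_e+J_o]$. The vector $\sum_j(-r)^{j-1}|j,A\rangle$ is annihilated by $h_0$ up to $O(r^N)$. The two remaining eigenvalues are therefore $\pm\varepsilon_0=O(r^N)$, with eigenvectors $e_\pm=(e_\ell\pm e_{\rm r})/\sqrt2$. Here $e_{\rm r}$ is the mirror image of $e_\ell$, and

$$|e_\ell(x)|\le Cr^{(x-1)/2},\qquad|e_\ell(1)|\ge c.\tag{3}$$

As in Ref. [4], the initial state is $G_0=P+|e_+\rangle\langle e_+|$, where $P$ projects on the lower band. The gap and the Combes-Thomas estimate [18] give $|P_{xy}|\le Ce^{-\kappa|x-y|}$ for some $\kappa>0$. The dynamics is *unquenched* if $h=h_0$.

Fix $1/2<\alpha<1$ (Ref. [4] uses $0.8$) and let $n=\lfloor(1-\alpha)L/2\rfloor$. We say that the edges are *shielded* if every $u_a$ is supported in $D=\{n+1,\dots,L-n\}$ and the current is damped for $L/4\le x\le3L/4$. Both dissipators of Ref. [4] qualify for every $\gamma>0$:

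* **SPD:** $u_x=\sqrt\gamma|x\rangle$ for $x\in D$, with loss on $A$ and gain on $B$. Equation (2) holds for any $h$, with $b_{x,a}=j_xu_a/2\gamma$. The same formula works whenever $\Gamma=\gamma$ around the link.
* **SBD:** losses $u_x=\sqrt\gamma(|x\rangle+|x+1\rangle)$ on the links inside $D$. For any real nearest-neighbor hopping $-J_x$, Eq. (2) holds with the single vector $b_{x,x}=-iJ_x|x\rangle/\sqrt\gamma$.

## III. Disconnected entanglement entropy along quantum trajectories

Divide the chain into consecutive quarters $\mathcal Q_1,\dots,\mathcal Q_4$. Set $\mathcal A=\mathcal Q_1\cup\mathcal Q_2$ and $\mathcal B=\mathcal Q_2\cup\mathcal Q_4$. With entropies in bits,

$$S^D=S_{\mathcal A}+S_{\mathcal B}-S_{\mathcal A\cup\mathcal B}-S_{\mathcal A\cap\mathcal B}.$$

For a fixed tolerance $\epsilon\in(0,1)$, the lifetime of a trajectory is

$$t_c=\inf\{t:|S^D(t)-2|>\epsilon\}.$$

For an interval $I$, let $G_I$ be the block of $G$ with rows to the right of $I$ and columns to its left. Let $I_1,\dots,I_4$ be the consecutive intervals of $L/8$ sites that make up $\mathcal Q_2\cup\mathcal Q_3$. For $0\le\sigma\le1/2$, let $F(\sigma)$ be the binary entropy of a number $\zeta$ with $\zeta(1-\zeta)=\sigma^2$. One has $F(\sigma)\le3\sigma$.

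**Lemma 1.** Let $G$ be a projector, and let $e'_\ell,e'_{\rm r}$ be unit vectors supported in $\mathcal Q_1,\mathcal Q_4$. Set $e'_\pm=(e'_\ell\pm e'_{\rm r})/\sqrt2$ and $p=\|Ge'_-\|^2+\|(1-G)e'_+\|^2$. Then

$$-C\sqrt p\;\le\;S^D-2\;\le\;C\sqrt p+C\sum_{i=1}^4\sum_{k\ge2}F\big(\sigma_k(G_{I_i})\big),\tag{4}$$

with $C$ an absolute constant.

The proof is in Appendix A. The DEE can thus decrease only through damage to the edge pair, which accounts for the first singular value. It can increase if the bulk creates further long-range correlations.

## IV. Results

### A. Spreading of the edge modes and of bulk correlations

Let $e_\pm(s)$ be $e_\pm$ evolved unitarily with $h$, and define

$$p(s)=\|G(s)e_-(s)\|^2+\|(1-G(s))e_+(s)\|^2,\qquad\eta(t)=\sum_\pm\int_0^t\langle e_\pm(s),\Gamma e_\pm(s)\rangle\,ds.$$

**Lemma 2** (Appendix B). For every $\delta>0$, $\;\mathbb P\big(\sup_{s\le t}p(s)>\delta\big)\le8\eta(t)/\delta$.

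The bulk is controlled by the following light cone.

**Theorem 1** (Appendix C). Let the monitoring be charge-resolving. Let $I$ be an interval of $d-1$ sites, with $d\ge\sqrt L$, such that the current is damped on every link meeting $I$. Let $G(0)=P+|e\rangle\langle e|$, where $P$ is any projector with $|P_{xy}|\le Ce^{-\kappa|x-y|}$ and $e$ is a unit vector with $Pe=0$. For every $t\ge1$, with probability at least $1-Ce^{-cd/t}$,

$$\sup_{s\le t}\;\sum_{k\ge2}\sigma_k\big(G_I(s)\big)\le Ce^{-cd/t}.$$

### B. Time evolution of the disconnected entanglement entropy

**Theorem 2.** Consider any charge-resolving monitoring with shielded edges.

(a) For any $h(t)$ as in Sec. II and all $t\ge1$,
$$\mathbb P(t_c\le t)\le Ce^{-cL/t}.$$
In particular $\mathbb E\,t_c\ge cL$.

(b) If the dynamics is unquenched and $r>0$, then for all $t$,
$$\mathbb P\Big(\inf_{s\le t}S^D(s)<2-\epsilon\Big)\le C\,t\,e^{-n/\xi}.$$

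*Proof.* (a) By enlarging $C$ we may assume $t\le c_0L$, with $c_0$ as small as needed. For small $\kappa'>0$ the matrix $e^{\kappa'x}he^{-\kappa'x}$ is bounded. Equation (3) then gives $\|1_{>n}e_\ell(s)\|\le Ce^{Cs-\kappa'n}\le Ce^{-cL}$, and likewise at the right edge. Hence $\eta(t)\le Ce^{-cL}$.

Apply Lemma 1 with the normalized restrictions of $e_\ell(s),e_{\rm r}(s)$ to $\mathcal Q_1,\mathcal Q_4$. Its parameter $p$ is at most $2p(s)+Ce^{-cL}$. Lemma 2, with $\delta$ a small multiple of $\epsilon^2$, bounds the edge term in Eq. (4). Theorem 1, with $d=L/8+1$, bounds the bulk term.

(b) Now $e_\pm(s)$ equals $e_\pm$ up to a phase, so $\eta(t)\le Ctr^n$ by Eq. (3). Use Lemma 2 and the lower bound in Eq. (4), with the restrictions of $e_\ell,e_{\rm r}$. ∎

Part (a) covers all four shielded cases simulated in Ref. [4]. For SPD it also covers disorder, complex or longer-range hopping, and arbitrary ramps.

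Part (b) shows that the linear lifetime reported there for unquenched SPD cannot, at large $L$, describe the decay of the edge pair. With probability tending to one, any exit at a time $t\ll e^{n/\xi}$ is an excursion *above* 2.

### C. Statistics of the lifetime

For SBD we can exclude these excursions too.

**Theorem 3** (Appendix D). Consider unquenched SBD with any $\gamma>0$ and $0<J_o<J_e$. There are deterministic rates $\lambda_L$ with

$$c\,e^{-n/\xi}\le\lambda_L\le C\,e^{-n/\xi}$$

such that, for every $y\ge0$,

$$\lim_{L\to\infty}\mathbb P(\lambda_Lt_c>y)=e^{-y}.$$

With probability tending to one, the plateau ends in a single jump with $\Delta S^D=-2+o(1)$.

The lifetime is therefore of order $(J_e/J_o)^{(1-\alpha)L/2}$. For $L=112$, $\alpha=0.8$ and $r=0.1$, values used in Ref. [4], the factor $e^{n/\xi}$ is $10^{11}$.

### D. Dependence on the unraveling

Start from $r=0$ and quench to the trivial Hamiltonian $\hat H=-J\sum_j(\hat c^\dagger_{jA}\hat c_{jB}+\text{h.c.})$. On each cell contained in $D$, define $\hat a_j=(\hat c_{jA}-\hat c_{jB})/\sqrt2$ and $\hat s_j=(\hat c_{jA}+\hat c_{jB})/\sqrt2$. Compare the jump operators

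$$\text{(i)}\quad\sqrt\gamma\,\hat a_j,\ \sqrt\gamma\,\hat s_j^\dagger;\qquad\qquad\text{(ii)}\quad\sqrt{\gamma/2}\,\big(\hat a_j\pm\hat s_j^\dagger\big).$$

They differ by a unitary mixing, so they give the same Lindblad equation. As for SPD, $\Gamma=\gamma$ on the monitored cells.

**Theorem 4** (Appendix E). For unraveling (i), $\mathbb P(t_c\le t)\le Ce^{-cL/t}$ for all $t\ge1$. For unraveling (ii), with probability at least $1-1/L$,

$$S^D(5\gamma^{-1}\ln L)=4+O(L^{-1/2}),$$

and so $t_c\le5\gamma^{-1}\ln L$.

In case (ii) the original edge pair is untouched. The plateau is lost because the detectors create a second long-range pair by entanglement swapping [19].

## V. Discussion and conclusions

We have obtained three statements about the DEE with shielded edges.

* Its lifetime is at least linear whenever the detectors distinguish loss from gain and the bulk current is damped.
* Without a quench, the edge pair survives for a time of order $e^{n/\xi}$ or longer. For SBD this is the exact order of the DEE lifetime, and the limiting distribution is exponential.
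* Neither the symmetry class nor the spatial profile of a quadratic Lindbladian guarantees a linear lifetime. The way it is monitored also matters.

Two questions are not settled here. For unquenched SPD, our exponential bound excludes only downward exits. The area laws predicted in Refs. [9,10] suggest that upward exits are also exponentially rare, but we have not proved this. After a quench, we have not shown that the linear lower bound is optimal. Our constants are not optimized, so the theorems do not contradict a linear fit at the sizes accessible to simulation.

## Appendix A: The DEE and distant correlations

For a projector, $G_{XX}-G_{XX}^2=G_{XX^c}G_{XX^c}^\dagger$. The Gaussian entropy formula [20] therefore reads

$$S_X=\mathcal E(G_{XX^c}),\qquad\mathcal E(M)=\sum_kF(\sigma_k(M)).$$

Put $\tilde F(y)=F(\sqrt y)$. In natural units, $\tilde F'(y)=2\sum_{m\ge0}(1-4y)^m/(2m+1)$. Hence $\tilde F'\ge2$ and $-1/y\le\tilde F''\le0$. It follows that $\tilde F$ is concave and that $F''=2\tilde F'+4y\tilde F''\ge0$. Thus $F$ is convex and increasing, with slope at most $2/\ln2<3$ in bits.

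For matrices of norm at most $1/2$, standard singular-value inequalities [21] give three facts.

* **(E1)** $\sum_k|F(\sigma_k(M))-F(\sigma_k(M'))|\le3\|M-M'\|_1$, by Mirsky's inequality.
* **(E2)** Passing to a submatrix or to a block-diagonal part does not increase $\mathcal E$. Indeed, Ky Fan norms do not increase and $F$ is convex and increasing.
* **(E3)** If $M$ is partitioned into blocks, $\mathcal E(M)$ is at most the sum of their values. This is Rotfel'd's inequality $\mathrm{Tr}\tilde F(A+B)\le\mathrm{Tr}\tilde F(A)+\mathrm{Tr}\tilde F(B)$ for $A,B\ge0$, applied to columns and then to rows.

*Removing the edge pair.* Let $\Pi$ project on the span of $e'_\pm$, and let $B=\Pi^\perp G\Pi^\perp$. The matrix $(G-|e'_+\rangle\langle e'_+|)\Pi$ has rank at most two and Hilbert-Schmidt norm $\sqrt p$. Moreover $\mathrm{Tr}(B-B^2)=\|\Pi^\perp G\Pi\|_2^2\le p$. Rounding the eigenvalues of $B$ to 0 or 1 gives a projector $G''$ with $G''\Pi=0$ and

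$$\|G-G'\|_1\le C\sqrt p,\qquad G'=|e'_+\rangle\langle e'_+|+G''.$$

The edge pair adds one bit to $S_{\mathcal A}$ and to $S_{\mathcal B}$, and nothing to the other two entropies. So $S^D(G')=2+S^D(G'')$. Strong subadditivity for fermions [22] gives $S^D(G'')\ge0$. With (E1), this proves the lower bound in Eq. (4).

*The bulk.* Form the clusters $\mathcal Q_1\cup I_1$, $I_2\cup I_3$ and $I_4\cup\mathcal Q_4$. In each of the four matrices $G''_{XX^c}$, delete the entries joining different clusters. Let $a_1,a_2,a_3$ be the values of $\mathcal E$ on the blocks of $G''$ joining the two parts of each cluster. The truncated entropies of $\mathcal A,\mathcal B,\mathcal A\cup\mathcal B,\mathcal A\cap\mathcal B$ are

$$a_2,\qquad a_1+a_2+a_3,\qquad a_2+a_3,\qquad a_1+a_2,$$

and they cancel in $S^D$.

Two sites in different clusters and different quarters have a whole interval $I_i$ between them. The deleted entries thus form boundedly many submatrices of the $G''_{I_i}$ and their adjoints. By (E2) and (E3),

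$$S^D(G'')\le C\sum_i\mathcal E(G''_{I_i}).$$

Finally, $G'_{I_i}=\frac12|e'_{\rm r}\rangle\langle e'_\ell|\oplus G''_{I_i}$, and $1/2$ is its largest singular value. Hence $\mathcal E(G''_{I_i})=\sum_{k\ge2}F(\sigma_k(G'_{I_i}))$. A last use of (E1) completes the proof. ∎

## Appendix B: Stability of the edge pair

Write $\eta=\eta_++\eta_-$. Solve $\dot\phi=(-ih+\Gamma/2)\phi$ with $\phi(t)=e_-(t)$. By Eq. (1),

$$M_s=\langle\phi(s),G(s)\phi(s)\rangle+\int_s^t\langle\phi,\Gamma_+\phi\rangle\,ds'$$

is a nonnegative martingale. The difference $\chi=\phi-e_-$ obeys

$$\frac d{ds}\|\chi\|^2=\mathrm{Re}\langle\chi,\Gamma\phi\rangle\ge\tfrac12\langle\phi,\Gamma\phi\rangle-\tfrac12\langle e_-,\Gamma e_-\rangle.$$

Therefore $\|\chi(s)\|^2+\frac12\int_s^t\langle\phi,\Gamma\phi\rangle\le\eta_-/2$. Since $G_0e_-=0$, we get $M_0\le\eta_-$. Also $\|G(s)e_-(s)\|^2\le2M_s+\eta_-$.

We may assume $\eta\le\delta/4$. Doob's inequality then gives

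$$\mathbb P\Big(\sup_s\|Ge_-\|^2>\delta/2\Big)\le\mathbb P\Big(\sup_sM_s>\delta/8\Big)\le8\eta_-/\delta.$$

The same argument applies to $1-G$ and $e_+$, with losses in place of gains. ∎

## Appendix C: Proof of the light cone

Let $f$ be the diagonal matrix that is 0 to the left of $I$, rises by $\mu$ on each of the $d$ links meeting $I$, and equals $\Delta=\mu d$ to the right. Assume

$$0<\mu\le\min(\kappa,1),\qquad\mu^2t\le1.$$

Let $f_a$ be the value of $f$ at some site in the support of $u_a$. Put $P_a=|u_a\rangle\langle u_a|$ and $u_a^\pm=e^{\pm(f-f_a)/2}u_a$. Then $\|u_a^\pm-u_a\|\le C\mu$, and this difference vanishes for all but $O(d)$ jumps.

For a matrix $R>0$ and a projector $G=WW^\dagger$, with $W$ an isometry, define

$$\Phi(G,R)=\big[\det(W^\dagger RW)\det(W^\dagger R^{-1}W)\big]^{1/2}.$$

The idempotent $Q=R^{1/2}GR^{-1/2}$ has nonzero singular values at least 1. Their squares are the eigenvalues of $(W^\dagger RW)(W^\dagger R^{-1}W)$, so their product is $\Phi$.

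### 1. The Riccati equation

Let $R(s)$ solve, backward in time,

$$-\dot R=i[h,R]+\tfrac12\sum_a\big(e^{f_a}P_a-e^{-f_a}RP_aR\big),\qquad R(t)=e^f.\tag{C1}$$

The inverse $R^{-1}$ solves the same equation with $f\to-f$. Define

$$Y=e^{-f/2}Re^{-f/2},\qquad V=\mathrm{Tr}(Y+Y^{-1}-2),\qquad y_a=Yu_a^+-Y^{-1}u_a^-.$$

Note that $\|Y^{\pm1}\|\le2+V$. Differentiating $V=\mathrm{Tr}(e^{-f}R+e^fR^{-1}-2)$ and using $\langle Yu_a^+,Y^{-1}u_a^-\rangle=\langle u_a^+,u_a^-\rangle$ gives

$$-\dot V=\mathrm{Tr}\big[(Y-Y^{-1})v\big]-\tfrac12\sum_a\big(\|y_a\|^2-\|u_a^+-u_a^-\|^2\big),$$

where $v=i(e^{-f/2}he^{f/2}-e^{f/2}he^{-f/2})$.

Up to entries of order $\mu^3$, $v$ equals $i[h,f]=\sum_x(f_{x+1}-f_x)j_x$. By Eq. (2), for either sign,

$$v=\sum_a\big(|b_a\rangle\langle u_a^\pm|+\text{h.c.}\big)+E_\pm,\qquad b_a=\sum_x(f_{x+1}-f_x)b_{x,a}.\tag{C2}$$

Here $\sum_a\|b_a\|^2\le C\mu^2d$. The $E_\pm$ are Hermitian band matrices with entries $O(\mu^2)$, supported on $O(d)$ sites.

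Since $Y^{\pm1}\le2+(Y+Y^{-1}-2)$, we have $|\mathrm{Tr}\,Y^{\pm1}E_\pm|\le C\mu^2(d+V)$. The rest of $\mathrm{Tr}[(Y-Y^{-1})v]$ is $2\,\mathrm{Re}\sum_a\langle y_a,b_a\rangle$, which is at most $\sum_a(\|y_a\|^2/4+4\|b_a\|^2)$. Thus

$$-\dot V+\tfrac14\sum_a\|y_a\|^2\le C\mu^2(d+V).$$

Gronwall's inequality, with $V(t)=0$, yields

$$\sup_{s\le t}V+\int_0^t\sum_a\|y_a\|^2ds\le C\mu^2dt.\tag{C3}$$

This bounds both $R$ and $R^{-1}$, so a positive solution exists on all of $[0,t]$.

We will also need $g_a=(e^{f_a/2}R^{-1/2}-e^{-f_a/2}R^{1/2})u_a$. With $w=Yu_a^+-u_a^-$, one has $\|g_a\|^2=\langle w,Y^{-1}w\rangle$ and $(1+Y^{-1})w=y_a+u_a^+-u_a^-$. Since $(1+Y^{-1})^2\ge4Y^{-1}$, Eq. (C3) gives

$$\int_0^t\sum_a\|g_a\|^2ds\le C\mu^2dt.\tag{C4}$$

### 2. The supermartingale

Let $\Lambda(R)$ be the Fock-space operator that applies $R$ to every orbital, so that $\langle\Lambda(R)\rangle=\det(W^\dagger RW)$. Put $S=R^{1/2}$ and $\hat q(M)=\sum M_{xy}\hat c_x^\dagger\hat c_y$. The derivative of $\Lambda$ at $R$ in the direction $M$ is

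$$\Lambda'[M]=\Lambda(S)\,\hat q(S^{-1}MS^{-1})\,\Lambda(S).$$

From $\Lambda(S)\hat c^\dagger(u)=\hat c^\dagger(Su)\Lambda(S)$ we obtain, with $\Lambda=\Lambda(R)$,

$$i[\hat H,\Lambda]=\Lambda'\big[i[h,R]\big],\qquad\{\hat q(P_a),\Lambda\}=\Lambda'\big[\{P_a,R\}\big],$$

$$\hat c^\dagger(u_a)\Lambda\hat c(u_a)=\Lambda'[P_a],\qquad\hat c(u_a)\Lambda\hat c^\dagger(u_a)=\langle u_a,Ru_a\rangle\Lambda-\Lambda'[RP_aR].$$

Let $Z_+(s)$ be $\langle\Lambda(R(s))\rangle_s$ times a factor $w_a$ for each past jump. We take $w_a=e^{f_a}$ for losses and $w_a=e^{-f_a}$ for gains. The drift of $Z_+$ is the accumulated factor times the expectation of

$$\dot\Lambda+i[\hat H,\Lambda]+\sum_a\Big(w_a\hat L_a^\dagger\Lambda\hat L_a-\tfrac12\{\hat L_a^\dagger\hat L_a,\Lambda\}\Big).\tag{C5}$$

On inserting Eq. (C1), the Hamiltonian terms cancel. A loss contributes

$$\tfrac12\Lambda(S)\hat c^\dagger(g_a)\hat c(g_a)\Lambda(S)\le\tfrac12\|g_a\|^2\Lambda.$$

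A gain contributes

$$\big(e^{-f_a}\langle u_a,Ru_a\rangle-\|u_a\|^2\big)\Lambda-\tfrac12\Lambda(S)\hat c^\dagger(g_a)\hat c(g_a)\Lambda(S),$$

and the last term can be dropped. Hence the drift of $Z_+$ is at most $\vartheta_+Z_+$ for a deterministic $\vartheta_+(s)$.

Define $Z_-$ and $\vartheta_-$ in the same way from $R^{-1}$ and $-f$. Because

$$\|g_a\|^2=e^{-f_a}\langle u_a,Ru_a\rangle+e^{f_a}\langle u_a,R^{-1}u_a\rangle-2\|u_a\|^2,$$

we have $\vartheta_++\vartheta_-=\sum_a\|g_a\|^2$.

The geometric mean of two nonnegative supermartingales is a supermartingale, by Cauchy-Schwarz. In $\sqrt{Z_+Z_-}$ the jump factors cancel. With $\Phi_s=\Phi(G(s),R(s))$, we conclude that

$$\Phi_s\exp\Big(-\tfrac12\int_0^s\sum_a\|g_a\|^2\Big)\ \text{ is a supermartingale}.\tag{C6}$$

### 3. The initial value

Let $q_k\ge1$ be the nonzero singular values of $e^{f/2}Pe^{-f/2}$. The decay of $P$ gives

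$$\sum_k(q_k^2-1)=\sum_{x,y}|P_{xy}|^2\big[\cosh(f_x-f_y)-1\big]\le C\mu^2d.$$

Hence $\ln\Phi(P,e^f)\le C\mu^2d$. Let $P_\pm$ be the orthogonal projectors onto $e^{\pm f/2}\,\mathrm{Ran}P$. They satisfy $\mathrm{Tr}P_+P_-=\sum_kq_k^{-2}$, so $\|P_+-P_-\|_2^2\le C\mu^2d$.

Apply $\ln\det A\le\mathrm{Tr}(A-1)$ to the compressions of $Y^{\pm1}$ to $\mathrm{Ran}P_\pm$:

$$2\ln\frac{\Phi(P,R)}{\Phi(P,e^f)}\le V+\mathrm{Tr}\big[(P_--P_+)(Y^{-1}-1)\big]\le3V+\|P_+-P_-\|_2^2.$$

The last step uses, in an eigenbasis of $Y$, the inequality $\delta(y^{-1}-1)\le\delta^2+2(y+y^{-1}-2)$ for $|\delta|\le1$ and $y>0$.

By Fischer's determinant inequality, adding the orbital $e$ multiplies $\Phi$ by at most

$$\big(\langle e,Re\rangle\langle e,R^{-1}e\rangle\big)^{1/2}\le(2+V)e^{\Delta/2}.$$

Combine these bounds with Eqs. (C3), (C4), (C6) and Doob's inequality. There is a constant $C_1$ such that $V\le C_1\mu^2dt$ and, for all $\Omega\ge1$,

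$$\mathbb E\,\Phi_t\le2e^{\Delta/2+C_1\mu^2dt},\qquad\mathbb P\Big(\sup_{s\le t}\Phi_s>2\Omega\,e^{\Delta/2+C_1\mu^2dt}\Big)\le\frac1\Omega.\tag{C7}$$

### 4. Singular values

The matrix $e^{\Delta/2}G_I$ is a block of

$$e^{f/2}Ge^{-f/2}=(e^{f/2}S^{-1})\,Q\,(Se^{-f/2}).$$

The outer factors have norms $\|Y^{-1}\|^{1/2}$ and $\|Y\|^{1/2}$. Therefore

$$\sigma_k(G_I)^k\le\prod_{j\le k}\sigma_j(G_I)\le\big[(2+V)e^{-\Delta/2}\big]^k\,\Phi.\tag{C8}$$

Fix $\beta=\min\{\kappa/3,\,1/3,\,1/(16C_1)\}$ and put $z=\beta d/t$. We may assume $z\ge1$, since otherwise the theorem is trivial. For each $k$ with $2\le k\le k_*=\lceil\sqrt t\rceil+1$, choose

$$\mu=\beta k/t,\qquad\Omega=e^{k^2z/16}.$$

This $\mu$ is admissible, $\Delta=kz$, and $C_1\mu^2dt\le k^2z/16$. Equations (C7) and (C8) show that, except with probability $e^{-k^2z/16}$,

$$\sup_{s\le t}\sigma_k(G_I)\le\sqrt2\,(2+k^2z/16)\,e^{-kz/8}\le Ce^{-kz/10}.$$

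Both the bounds and the failure probabilities sum over $k$ to at most $Ce^{-cz}$.

The singular values with $k>k_*$ contribute at most $L\sigma_{k_*}\le CLe^{-\beta d/(10\sqrt t)}$. Since $L\le d^2$ and $d/\sqrt t\ge(d/t+\sqrt d)/2$, this is also at most $Ce^{-cz}$. ∎

## Appendix D: Two-site losses

Here $h=h_0$. Write $h_{\rm eff}=h-i\Gamma/2$ and $T_s=e^{-ih_{\rm eff}s}$, so that $\bar G(s)=\mathbb E\,G(s)=T_sG_0T_s^\dagger$. Define $(\mathsf K\phi)_a=\langle u_a,\phi\rangle$, so that $\Gamma=\mathsf K^\dagger\mathsf K$. Let $E=J_o+J_e$, let $D^\circ$ be $D$ without its endpoints, and let $\Pi$ project on the span of $e_\pm$.

For $x\in D^\circ$,

$$(h_{\rm eff}\zeta)_x=E\zeta_x-\sum_{a=x-1,x}(J_a+i\gamma/2)(\zeta_a+\zeta_{a+1}).$$

Hence $(\omega-h_{\rm eff})\zeta=\phi$ implies

$$|\omega-E|\,\|1_{D^\circ}\zeta\|\le\|\phi\|+C\|\mathsf K\zeta\|.\tag{D1}$$

Moreover, by telescoping,

$$\langle\zeta,(E-h)\zeta\rangle=\sum_xJ_x|\zeta_x+\zeta_{x+1}|^2+J_e(|\zeta_1|^2+|\zeta_L|^2)\ge c\|\zeta\|^2/L^2.\tag{D2}$$

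An eigenvector of $h_{\rm eff}$ with real eigenvalue would have $\mathsf K\zeta=0$. By Eqs. (D1) and (D2) it would vanish on $D^\circ$, and then everywhere by the three-term recurrence. So $T_s$ decays exponentially, and for any matrix $A$ Plancherel's theorem gives

$$\int_0^\infty\|AT_s\phi\|^2ds=\frac1{2\pi}\int\|A(\omega-h_{\rm eff})^{-1}\phi\|^2d\omega.$$

For $A=\mathsf K$ this integral equals $\|\phi\|^2$. The same holds with $T_s^\dagger$ in place of $T_s$.

### 1. Dwell times

We claim

$$\mathcal N:=\int_0^\infty\mathrm{Tr}(1_{D^\circ}\bar G)\,ds\le CL,\qquad\int_0^\infty\mathrm{Tr}(\Pi^\perp\bar G)\,ds\le L^C.\tag{D3}$$

*First bound.* By Eq. (D1), the frequencies $\omega\le E/2$ contribute $O(1)$ per occupied orbital. For $\omega\ge E/2$, the inverse of $\omega-h$ on $\mathrm{Ran}\,G_0$ has norm at most $C/\omega$, and

$$(\omega-h_{\rm eff})^{-1}G_0=\Big[1-\tfrac i2(\omega-h_{\rm eff})^{-1}\mathsf K^\dagger\mathsf K\Big](\omega-h)^{-1}G_0.$$

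The squared Hilbert-Schmidt norm is thus at most $CL/\omega^2+C\|(\omega-h_{\rm eff})^{-1}\mathsf K^\dagger\|_2^2$. Its integral is $O(L)$, by the Plancherel identity for $T_s^\dagger$.

*Second bound.* Let $\zeta=(\omega-h_{\rm eff})^{-1}\phi$. It suffices to show

$$\|\Pi^\perp\zeta\|\le L^C\,\frac{\|\phi\|+\|\mathsf K\zeta\|}{1+|\omega|}.$$

We have $(\omega-h)\zeta=\phi-i\Gamma\zeta/2$. If $\omega$ is at distance at least $L^{-3}$ from the band eigenvalues of $h$, the spectral theorem gives the claim.

Otherwise $E-\omega\ge c/L^2$ by Eq. (D2), and Eq. (D1) bounds $\zeta$ on $D^\circ$. The one-cell transfer matrix of the recurrence is bounded and has determinant 1. Its trace $(\omega^2-J_o^2-J_e^2)/(J_oJ_e)$ lies within $CL^{-3}$ of $[-2,2]$. Its powers up to $\pm L$ therefore have norm at most $CL$. Propagating outward from $D^\circ$ bounds all of $\zeta$, which proves the claim.

### 2. The bulk term is small at all times

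By Eq. (D3) there is a time $t_1\in[1,\sqrt L]$ with $\mathrm{Tr}(1_{D^\circ}\bar G(t_1))\le C\sqrt L$. Theorem 1 controls the bulk term in Eq. (4) up to $t_1$. We now treat $s\ge t_1$.

Let $\rho_a=\langle u_a,Gu_a\rangle$ be the jump rate. Let $\nu_a$ be the sum of $G_{xx}$ over the sites within a fixed, sufficiently large distance of $a$. Bars denote averages.

Choose a weight $0\le w(x)\le1$ with slope $O(1/L)$. Take it equal to 1 on a neighborhood of the central half, and equal to 0 outside $D^\circ$ and near the ends of $D^\circ$. Equations (1) and (2) give

$$\frac d{ds}\mathrm{Tr}(w\bar G)\le-\sum_aw(a)\bar\rho_a+\frac CL\sum_a\sqrt{\bar\nu_a\bar\rho_a},$$

where the last sum runs over the links on which $w$ varies. The total number of jumps is at most $L/2$. Integrating and using Cauchy-Schwarz,

$$\mathcal J:=\int_{t_1}^\infty\sum_aw(a)\bar\rho_a\,ds\le C\sqrt L+\frac CL\sqrt{\mathcal NL}\le C\sqrt L.$$

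Fix $I=I_i$ and take $f$ as in Appendix C, with $\Delta=\frac18\ln L$. Use Eq. (C1) up to time $t=t_1$, and keep $R=e^f$ afterwards. Equation (C7) gives $\mathbb E\,\Phi_{t_1}\le Ce^{\Delta/2}$.

For $s\ge t_1$, Eq. (C5) shows that the drift of $Z_\pm$ is $Z_\pm\mathrm{Tr}(G_\pm M_\pm)$. Here $G_\pm$ is the orthogonal projector onto $e^{\pm f/2}\,\mathrm{Ran}\,G$, and

$$M_\pm=\pm v+\tfrac12\sum_a\big(|u_a^\mp-u_a^\pm\rangle\langle u_a^\mp|+\text{h.c.}\big).$$

By Eq. (C2), $M_\pm$ is a sum over $a$ near $I$ of local terms $|b\rangle\langle u_a|+\text{h.c.}$ with $\|b\|\le C\mu$, plus local terms of order $\mu^2$.

Since $0\le f\le\Delta$, we have $G_+\le e^{f/2}Ge^{f/2}$ and $G_-\le e^\Delta e^{-f/2}Ge^{-f/2}$. It follows that $\langle u_a,G_\pm u_a\rangle\le Ce^\Delta(\rho_a+\mu^2\nu_a)$, and that the local traces of $G_\pm$ are at most $Ce^\Delta\nu_a$. Therefore

$$|\mathrm{Tr}\,G_\pm M_\pm|\le\vartheta:=Ce^\Delta\sum_{a\text{ near }I}\big(\mu\sqrt{\nu_a\rho_a}+\mu^2\nu_a\big).$$

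As before, $\Phi_s\exp(-\int_{t_1}^s\vartheta)$ is a supermartingale. Its compensator is small:

$$\mathbb E\int_{t_1}^\infty\vartheta\,ds\le Ce^\Delta\big(\mu\sqrt{\mathcal{NJ}}+\mu^2\mathcal N\big)\le CL^{-1/8}\ln L.$$

The inequalities of Markov and Doob give, with probability $1-o(1)$,

$$\sup_{s\ge t_1}\Phi_s\le e^{\Delta/2}L^{1/32}.\tag{D4}$$

It remains to convert this into an entropy bound. Let $\tau_k$ be the singular values of $Q-G_+$. The identity $(Q-G_+)(Q-G_+)^\dagger=QQ^\dagger-G_+$ gives $\prod_k(1+\tau_k^2)=\Phi^2$.

The matrix $2\sinh(\Delta/2)G_I$ is a block of $Q-Q^\dagger=(Q-G_+)-(Q-G_+)^\dagger$. Weyl's inequality therefore gives $\sigma_{2k-1}(G_I)\le\tau_k/\sinh(\Delta/2)$. Also $\sigma_2(G_I)^2\le4e^{-\Delta}\Phi$ by Eq. (C8). Using Eq. (D4),

$$\Sigma:=\sum_{k\ge2}\sigma_k(G_I)^2\le Ce^{-\Delta}\Phi\sum_k\min(1,\tau_k^2)\le Ce^{-\Delta}\Phi\ln\Phi\le CL^{-1/32}\ln L.$$

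Concavity of $\tilde F$, together with $\tilde F(y)\le Cy\ln(1/y)$, yields

$$\sum_{k\ge2}F(\sigma_k(G_I))\le L\tilde F(\Sigma/L)=o(1).$$

With probability $1-o(1)$, the bulk term in Eq. (4) is thus $o(1)$ uniformly for $s\in[0,\infty)$.

### 3. The slow mode

Work in the mirror-even subspace, which contains $e_+$ but not $e_-$. For $0\le\theta\le1$, suppose that $(h-i\theta\Gamma/2)\zeta=\omega\zeta$ with $\|\zeta\|=1$ and $|\omega|\le\omega_0$, a small constant. Then $\theta\|\mathsf K\zeta\|^2=-2\,\mathrm{Im}\,\omega$.

Projecting the equation off $e_+$ and using the gap gives $\|\Pi^\perp\zeta\|\le C\sqrt{|\omega|}\le1/2$. Projecting on $e_+$ and using $\|\mathsf Ke_+\|\le Cr^{n/2}$ gives $|\omega-\varepsilon_0|\le Cr^{n/2}\sqrt{|\omega|}$. Hence $|\omega|\le Cr^n$.

No eigenvalue can therefore cross the annulus $Cr^n<|\omega|\le\omega_0$ as $\theta$ varies. By continuity from $\theta=0$, the matrix $h_{\rm eff}$ has a normalized eigenvector $\zeta_*=e_++o(1)$, with eigenvalue $\omega_*$ and

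$$\lambda_L:=-2\,\mathrm{Im}\,\omega_*=\|\mathsf K\zeta_*\|^2\le Cr^n.$$

For the lower bound, take the least $m$ with $2m+1\in D^\circ$. The vector $\chi=\sum_{j\le m}(-r)^{m-j}|j,B\rangle$ has bounded norm and satisfies

$$h\chi=-J_o(-r)^{m-1}|1\rangle-J_e|2m+1\rangle.$$

Pair the eigenvalue equation with $\chi$, and bound $\zeta_*(2m+1)$ by Eq. (D1). This gives

$$r^{m-1}|\zeta_*(1)|\le C\sqrt{\lambda_L}+Cr^n.$$

Since $2m=n+O(1)$ and $|\zeta_*(1)|\ge c$, we obtain $\lambda_L\ge cr^n$.

### 4. The limiting law

By Eq. (D3) there is a time $t_2\le L^{C+1}$ with $\mathrm{Tr}(\Pi^\perp\bar G(t_2))\le1/L$. Lemma 2 and Markov's inequality give, with probability $1-o(1)$,

$$\sup_{s\le t_2}p(s)\le1/L,\qquad\mathrm{Tr}(\Pi^\perp G(t_2))\le L^{-1/2}.$$

By Lemma 1 and step 2, $S^D=2+o(1)$ throughout $[0,t_2]$ with probability $1-o(1)$. The integer $\mathrm{Tr}\,G(t_2)$ is $1+o(1)$, so exactly one particle remains. Up to a phase, its orbital is $\phi=\zeta_*+o(1)$.

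Since $T_s$ is a contraction, this particle survives for a further time $s$ with probability

$$\|T_s\phi\|^2=e^{-\lambda_Ls}+o(1),$$

uniformly in $s$. While it survives and $\lambda_Ls$ stays bounded, its normalized orbital is within $o(1)$ of $e_+$ up to a phase. By (E1), $S^D=2+o(1)$ during that time. The next jump empties the chain and sets $S^D=0$. As $\lambda_Lt_2\to0$, Theorem 3 follows. ∎

## Appendix E: Entanglement swapping

Case (i) is covered by Theorem 2(a).

For case (ii), set $\hat d_{j\pm}=(\hat a_j\pm\hat s_j^\dagger)/\sqrt2$. These are canonical fermion modes. With the Majorana operators $\check c_1=\hat c+\hat c^\dagger$ and $\check c_2=i(\hat c^\dagger-\hat c)$,

$$2\hat d_{j+}=\check c_{1,jA}-i\check c_{2,jB},\qquad2\hat d_{j-}=i\check c_{2,jA}-\check c_{1,jB}.$$

On the monitored cells $m+1,\dots,N-m$, the Hamiltonian is $J\sum\hat d^\dagger\hat d$ plus a constant. Each mode therefore decays independently. The evolution of the other cells acts within $\mathcal Q_1$ or $\mathcal Q_4$ and changes none of the four entropies, so we omit it.

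The mean total occupation of the $\hat d$ modes is at most $Le^{-\gamma t}$. At $t=5\gamma^{-1}\ln L$, Markov's inequality shows that the conditional occupation is at most $L^{-3}$, with probability at least $1-1/L$. The state is then within trace distance $L^{-3/2}$ of its normalized projection on the $\hat d$ vacuum.

That projection is obtained from the initial state by projecting on definite occupations, namely 1 for the modes that jumped and 0 for the others, and then emptying the occupied modes.

Each initial intercell dimer fixes the values of $i\check c_{2,jB}\check c_{1,j+1\,A}$ and $i\check c_{1,jB}\check c_{2,j+1\,A}$. Multiply the first of these over $j=m,\dots,N-m$. Up to a sign, the result is $i\check c_{2,mB}\check c_{1,N-m+1\,A}$ times the parities of all the $\hat d_{j+}$. This product commutes with the projection, which fixes those parities. Hence $i\check c_{2,mB}\check c_{1,N-m+1\,A}=\pm1$ afterwards. The modes $\hat d_{j-}$ fix $i\check c_{1,mB}\check c_{2,N-m+1\,A}$ in the same way.

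The sites $(m,B)\in\mathcal Q_1$ and $(N-m+1,A)\in\mathcal Q_4$ are thus maximally entangled. The original edge pair is unchanged, and the monitored cells are in a product state. Consequently $S_{\mathcal A}=S_{\mathcal B}=2$ and $S_{\mathcal A\cup\mathcal B}=S_{\mathcal A\cap\mathcal B}=0$, so $S^D=4$.

By the Fannes-Audenaert inequality [23], each entropy of the actual state differs from these values by $O(L\cdot L^{-3/2})$. ∎
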